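\documentclass[11pt,leqno]{amsart}
\usepackage[top=2.5cm,bottom=2cm,left=2.5cm,right=2cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{\varepsilon}
\newcommand{\be}{\begin{equation}}
\newcommand{\eq}{\end{equation}}
\DeclareMathOperator{\TV}{TotVar}
\DeclareMathOperator{\pV}{pV}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Time regularity of the flux]{Sharp time regularity of the flux for scalar conservation laws without convexity, and an extension to strictly hyperbolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
{
\rightskip .85cm
\leftskip .85cm
\parindent 0pt
\begin{footnotesize}
Let $u$ be the entropy admissible solution of a scalar conservation law in one space dimension, with flux $f$ and initial datum $u_0 \in BV$. Dovetta, Marconi and Spinolo proved that $f\circ u(\cdot,x)$ has bounded variation for every $x$, provided $f \in C^2$ is convex or concave. We remove this assumption and find the sharp form of the estimate. For any locally Lipschitz flux, the variation of $f\circ u(\cdot,x)$ is at most the variation of the increasing part of $f$ along $u_0$ to the left of $x$, plus that of the decreasing part to the right of $x$. In particular, it is at most $\|f'\|_{L^\infty}\TV u_0$, and the constant is optimal for every $f$. The estimate extends to initial-boundary value problems and fails in two space dimensions. We also prove a linear bound for every strictly hyperbolic system and data with small total variation, without assuming genuine nonlinearity or linear degeneracy.

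\medskip\noindent
{\sc Keywords:} conservation laws, nonconvex flux, traces, total variation, wave front-tracking, vanishing viscosity

\medskip\noindent
{\sc MSC (2020): 35L65, 35B65}

\end{footnotesize}
}

\section{Introduction and main results}
Scalar equations are discussed in \S\ref{ss:scalar} and systems in \S\ref{ss:systems}. An outline and a list of symbols close the section.

\subsection{Time regularity for scalar conservation laws with general flux}\label{ss:scalar}
Consider the Cauchy problem
\be\label{e:cl}
 \partial_t u+\partial_x[f(u)]=0, \qquad u(0,\cdot)=u_0,
\eq
where $f:\R\to\R$ is locally Lipschitz continuous and $u_0$ is bounded. By the theory of Kru\v{z}kov \cite{Kruzkov}, it has a unique entropy admissible solution, whose total variation in space does not increase with time. Boundary and junction problems also call for information along the vertical lines, and in particular on the flux $w:=f\circ u$ through a given point. The function $w(\cdot,x)$ is well defined for every $x$, see \S\ref{ss:traces}.

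Dovetta, Marconi and Spinolo \cite[\S4.3]{DMS} showed that the traces $u(\cdot,x^\pm)$ can have infinite variation even for the Burgers equation with $u_0\in BV(\R)$, because a shock can cross a vertical line infinitely often. They also discovered that the flux behaves better: if $f\in C^2(\R)$ is \emph{convex or concave}, then \cite[Theorem 1.1]{DMS}
\be\label{e:dms}
 \TV w(\cdot,x)\le C\big(\TV u_0,\|f'\|_{L^\infty}\big)\quad\text{for every $x\in\R$}.
\eq
Their proof uses the structure of backward characteristics for convex fluxes. \emph{Monotone} fluxes are covered by \cite[Proposition 1.2]{DMS}. For the concave fluxes of traffic models, Ancona, Cesaroni, Coclite and Garavello \cite[Theorem A.1]{ACCG} proved a related estimate at the boundary of a half-line. To our knowledge, \eqref{e:dms} has not been established for general fluxes.

Our main result requires neither convexity nor monotonicity. We write $f=f(0)+f_+-f_-$, where $f_\pm$ are the nondecreasing functions
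\be\label{e:split}
 f_+(v):=\int_0^v[f'(s)]^+\,ds,\qquad f_-(v):=\int_0^v[f'(s)]^-\,ds,
\eq
and we denote by $\pV_I$ the pointwise variation on an interval $I$.

\begin{theorem}\label{t:main}
Fix a locally Lipschitz continuous function $f:\R\to\R$ and a bounded measurable function $u_0:\R\to\R$. Let $u$ be the entropy admissible solution of \eqref{e:cl} and $w:=f\circ u$. Then, for every $x\in\R$,
\be\label{e:main}
 \TV_{]0,+\infty[}w(\cdot,x)\le \pV_{]-\infty,x]}(f_+\circ u_0)+\pV_{[x,+\infty[}(f_-\circ u_0).
\eq
In particular, if $u_0\in BV(\R)$, then
\be\label{e:lip}
 \TV_{]0,+\infty[}w(\cdot,x)\le\|f'\|_{L^\infty}\TV u_0,
\eq
where the norm is computed on $[\operatorname{ess\,inf}u_0,\operatorname{ess\,sup}u_0]$. If $u_0$ is continuous, then
\be\label{e:cont}
 \TV_{]0,+\infty[}w(\cdot,x)\le\TV(f\circ u_0).
\eq
\end{theorem}

Any bounded representative of the datum can be used in \eqref{e:main}, so the value $u_0(x)$ is at our disposal. The right hand side can be finite even if $u_0\notin BV(\R)$. Estimate \eqref{e:cont} extends an observation in \cite[Remark 3.3]{DMS} to all fluxes, with constant one. As shown there, it is false for discontinuous data.

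The weights $f_\pm$ cannot be improved, whatever the flux.

\begin{proposition}\label{p:sharp}
Fix a locally Lipschitz continuous $f$, a compact interval $J$ and two nondecreasing functions $g_\pm:J\to\R$. Assume that \eqref{e:main} holds with $g_\pm$ in place of $f_\pm$ for every $x$ and every Riemann datum with values in $J$. Then $g_+-f_+$ and $g_--f_-$ are nondecreasing on $J$. In particular, $\|f'\|_{L^\infty(J)}$ is the smallest constant for which \eqref{e:lip} holds for all $BV$ data with values in $J$.
\end{proposition}

The splitting \eqref{e:split} is that of Engquist and Osher \cite{EO}. Measuring waves through a primitive of $|f'|$ goes back to Temple's singular mapping \cite{Temple}, see also \cite{Towers}. Like the proof of \cite[Proposition 1.2]{DMS}, ours uses a monotone functional along wave front-tracking approximations. The new point is to weigh a front with $f_+$ when it lies to the left of $x$ and with $f_-$ when it lies to the right. Each crossing, in either direction, then lowers the functional by exactly the jump of $w$.

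Corollary \ref{c:ibvp} extends \eqref{e:lip} to initial-boundary value problems. By contrast, there is no extension to several space dimensions.

\begin{proposition}\label{p:2d}
There are $T>0$ and a compactly supported datum $u_0\in L^\infty\cap BV(\R^2)$ with the following property. If $u$ is the entropy admissible solution of
\be\label{e:2d}
 \partial_tu+\partial_x[u^2]+\partial_yu=0,\qquad u(0,\cdot)=u_0,
\eq
then the time derivative of the trace $(t,y)\mapsto u^2(t,0,y)$ is not a finite measure on $]0,T[\times\R$.
\end{proposition}

\subsection{Extension to strictly hyperbolic systems}\label{ss:systems}
Let now $u$ take values in an open set $\Omega\subseteq\R^N$, and let $f:\Omega\to\R^N$ be smooth. We assume strict hyperbolicity: $A(u):=Df(u)$ has real eigenvalues $\lambda_1(u)<\dots<\lambda_N(u)$, with unit eigenvectors $r_1(u),\dots,r_N(u)$. Fix a compact set $K\subseteq\Omega$. Bianchini and Bressan \cite[Theorem 1]{BB} proved that, if $u_0(-\infty)\in K$ and $\TV u_0$ is small, then the solutions of
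\be\label{e:visc}
 \partial_tu^\ee+\partial_x[f(u^\ee)]=\ee\,\partial_{xx}u^\ee,\qquad u^\ee(0,\cdot)=u_0
\eq
exist for all times and converge in $L^1_{\rm loc}$ as $\ee\to0^+$. The limit is a distributional solution of \eqref{e:cl}, called the \emph{vanishing viscosity solution}.

\begin{theorem}\label{t:sys}
Under the above assumptions there are constants $\delta,C>0$, depending only on $f$ and $K$, such that the following holds. If $u_0(-\infty)\in K$ and $\TV u_0<\delta$, then the flux $w:=f\circ u$ of the vanishing viscosity solution satisfies
\be\label{e:sys}
 \TV_{]0,+\infty[}w(\cdot,x)\le C\,\TV u_0\quad\text{for every $x\in\R$}.
\eq
\end{theorem}

The significant case is the one where an eigenvalue can vanish. The closest result we know is due to Ancona, Marson and Spinolo \cite{AMS}. In their study of characteristic initial-boundary value problems, they bound the variation in time of the boundary flux of wave front-tracking approximations. Their functionals involve the speeds of the waves as well as their strengths, and they assume that each field is genuinely nonlinear or linearly degenerate. Theorem \ref{t:sys} concerns the Cauchy problem and makes no assumption on the fields. Its proof builds on the gradient decomposition and the estimates of \cite{BB}. It does not use the related quadratic bounds on the change of wave speeds in \cite{BM,BaM}.

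\subsection*{Outline}
The results we take from the literature are stated in \S\ref{s:overview}. Theorem \ref{t:main} is proved in \S\ref{s:main}. In \S\ref{s:further} we treat optimality, initial-boundary value problems and the two-dimensional example. Theorem \ref{t:sys} is proved in \S\ref{s:sys}.

\subsection*{Notation}
When dealing with systems, $C$ stands for a constant that depends only on $f$ and $K$ and may change from line to line.
\subsubsection*{General mathematical symbols}
\begin{itemize}
\item $[a]^\pm:=\max\{\pm a,0\}$;
\item $\TV_Iz$: the total mass of the distributional derivative of $z$ on the open interval $I$, which we omit when it is the whole domain;
\item $BV(I)$: the bounded functions with $\TV_Iz<+\infty$, not necessarily summable;
\item $\pV_Iz$: the supremum of $\sum_j|z(y_{j+1})-z(y_j)|$ over the finite increasing sequences in $I$;
\item $p\wedge q:=p_1q_2-p_2q_1$, for $p,q\in\R^2$.
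\end{itemize}
\subsubsection*{Symbols specific to this paper}
\begin{itemize}
\item $w$: the composite function $f\circ u$;
\item $f_\pm$: the functions in \eqref{e:split};
\item $v_i,z_i,\sigma_i,\tilde r_i,\tilde\lambda_i$: the quantities in Theorem \ref{t:bb}.
\end{itemize}

\section{Overview of previous results}\label{s:overview}
\subsection{Traces of the flux}\label{ss:traces}
Fix $T\in\,]0,+\infty]$ and an open interval $I$. Assume that $u,w\in L^\infty(]0,T[\times I;\R^N)$ satisfy $\partial_tu+\partial_xw=0$. For $\varphi\in C^\infty_c(]0,T[;\R^N)$ the function
\be\label{e:tested}
 x\mapsto\int_0^T\varphi(t)\cdot w(t,x)\,dt
\eq
has distributional derivative $\int\varphi'\cdot u\,dt$, which is bounded by $\|\varphi'\|_{L^1}\|u\|_{L^\infty}$. Hence $w$ has a representative such that $x\mapsto w(\cdot,x)$ is weakly$^\ast$ continuous from $\bar I$ to $L^\infty(]0,T[)$, see \cite[Lemma 1.3.3]{Dafermos}. We always work with this representative.

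\begin{lemma}\label{l:lsc}
Let $(u_n,w_n)$ be a uniformly bounded sequence of pairs as above. If $w_n\to w$ in $L^1_{\rm loc}$ and $x_n\to x$ in $\bar I$, then $\TV w(\cdot,x)\le\liminf_n\TV w_n(\cdot,x_n)$.
\end{lemma}
\begin{proof}
The functions \eqref{e:tested} associated with $w_n$ are equi-Lipschitz and converge in $L^1_{\rm loc}$, hence uniformly on compact subsets of $\bar I$. Thus $w_n(\cdot,x_n)\to w(\cdot,x)$ in distributions, and the total variation is lower semicontinuous under this convergence.
\end{proof}

\subsection{Wave front-tracking}\label{ss:wft}
The following facts hold for locally Lipschitz scalar fluxes, see \cite{Daf72}, \cite[Chapter 6]{Bressan} and \cite[Chapter 2]{HR}. A \emph{step function} is a piecewise constant function with finitely many jumps. Let $\mathcal G\subseteq\R$ be a finite set, and let $f^{\mathcal G}$ be the piecewise affine interpolation of $f$ with nodes in $\mathcal G$. Given a step function $u_0$ with values in $\mathcal G$, let $u^{\mathcal G}$ be the entropy admissible solution with flux $f^{\mathcal G}$ and datum $u_0$.
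\begin{itemize}
\item[i)] The function $u^{\mathcal G}$ takes values in $\mathcal G$. It is locally constant outside finitely many segments and half-lines, the \emph{fronts}, which meet at finitely many \emph{interaction points}. A front with left state $u^-$, right state $u^+$ and speed $\sigma$ satisfies $f(u^+)-f(u^-)=\sigma(u^+-u^-)$.
\item[ii)] Every front starts at a jump of $u_0$ or at an interaction point. The fronts leaving such a point solve a Riemann problem, so their states, read from left to right, form a monotone sequence.
\item[iii)] If $u_0$ is fixed and the mesh of $\mathcal G$ tends to $0$, then $u^{\mathcal G}$ converges boundedly in $L^1_{\rm loc}$ to the entropy admissible solution of \eqref{e:cl}.
\end{itemize}
We also recall that, for a fixed flux, if uniformly bounded data converge in $L^1_{\rm loc}$, then so do the entropy admissible solutions.

\subsection{The gradient decomposition for viscous systems}
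The function $U(t,x):=u^\ee(\ee t,\ee x)$ solves
\be\label{e:unit}
 \partial_tU+A(U)\partial_xU=\partial_{xx}U,
\eq
and its initial datum has the same total variation as $u_0$. The next statement collects what we need from \cite{BB}. Item i) comes from \S4 of that paper, item ii) from \S2 and \S5, and item iii) from \S\S6--10. Our $z_i$ is called $w_i$ there, and our $\delta_0$ differs from theirs by a fixed factor.

\begin{theorem}[Bianchini and Bressan]\label{t:bb}
Let $f$ and $K$ be as in \S\ref{ss:systems}. There are $\bar\delta,\delta_1>0$ and $\theta\in C^\infty_c(\R)$, with $\theta(s)=s$ for $|s|\le\delta_1$, such that the following holds. Assume that $u^\ast:=U(0,-\infty)\in K$ and $0<\delta_0:=\TV U(0,\cdot)<\bar\delta$, and set $\lambda_i^\ast:=\lambda_i(u^\ast)$. Then the solution of \eqref{e:unit} exists and is smooth for all $t>0$, and $|U-u^\ast|\le C\delta_0$. Moreover, for $i=1,\dots,N$:
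\begin{itemize}
\item[i)] Near $(u^\ast,0,\lambda_i^\ast)$ there is a field of unit vectors $\tilde r_i(u,v,\sigma)$, with $C^2$ norm at most $C$, such that $\tilde r_i(u,0,\sigma)=r_i(u)$ and
\be\label{e:center}
 (A(u)-\tilde\lambda_i)\tilde r_i=v\big[(D_u\tilde r_i)\tilde r_i+(\tilde\lambda_i-\sigma)\partial_v\tilde r_i\big],
 \qquad \tilde\lambda_i:=\tilde r_i\cdot A(u)\tilde r_i.
\eq
\item[ii)] There are a time $\hat t$, depending only on $f$, $K$ and $\delta_0$, and locally $C^{1,1}$ functions $v_i,z_i$ such that, for $t>\hat t$,
\be\label{e:dec}
 \partial_xU=\sum_iv_i\tilde r_i,\qquad \partial_tU=\sum_i(z_i-\lambda_i^\ast v_i)\tilde r_i.
\eq
From now on $\tilde r_i$ and $\tilde\lambda_i$ are evaluated at $(U,v_i,\sigma_i)$, where $\sigma_i:=\lambda_i^\ast-\theta(z_i/v_i)$, and $\sigma_i:=\lambda_i^\ast$ if $v_i=0$. At each time $t>\hat t$,
\be\label{e:norms}
 \|v_i\|_{L^1}+\|z_i\|_{L^1}\le C\delta_0,\qquad \|v_i\|_{L^\infty}+\|\partial_xv_i\|_{L^1}\le C\delta_0^2.
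\eq
\item[iii)] For $t>\hat t$ we have
\be\label{e:evol}
 \partial_tv_i+\partial_x[\tilde\lambda_iv_i]-\partial_{xx}v_i=\phi_i,\qquad
 \partial_tz_i+\partial_x[\tilde\lambda_iz_i]-\partial_{xx}z_i=\psi_i,
\eq
and
\be\label{e:sources}
 \int_{\hat t}^{+\infty}\!\!\int_\R\Big(|\phi_i|+|\psi_i|+\sum_{j\ne i}|v_iv_j|\Big)dx\,dt\le C\delta_0^2.
\eq
\end{itemize}
\end{theorem}

\section{Proof of Theorem \ref{t:main}}\label{s:main}
\subsection{Preliminary results}
\begin{lemma}\label{l:key}
Let $u_0$ and $u^{\mathcal G}$ be as in \S\ref{ss:wft}. Assume that $u_0$ is constant near $\bar x$ and that the line $x=\bar x$ contains no interaction point. Then
$$
 \TV_{]0,+\infty[}f\circ u^{\mathcal G}(\cdot,\bar x)\le\TV_{]-\infty,\bar x[}(f_+\circ u_0)+\TV_{]\bar x,+\infty[}(f_-\circ u_0).
$$
\end{lemma}
\begin{proof}
Let $x_j(t)$ be the positions of the fronts at time $t$, and let $u_j^\pm$ be their states. We set
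\be\label{e:G}
 G(t):=\sum_{x_j(t)<\bar x}|f_+(u_j^+)-f_+(u_j^-)|+\sum_{x_j(t)>\bar x}|f_-(u_j^+)-f_-(u_j^-)|.
\eq
By our assumptions, no front lies on the line $x=\bar x$. Thus $G$ changes only at interactions and at transversal crossings of this line by a single front. There are finitely many such events, and the contributions of simultaneous events add up.

The functions $f_\pm$ are monotone. By ii) in \S\ref{ss:wft}, the fronts solving a Riemann problem between $u_\ell$ and $u_r$ therefore have total weight $|f_\pm(u_r)-f_\pm(u_\ell)|$, where the sign depends on the side of $\bar x$. This shows that $G(0^+)$ is the right hand side of the claimed inequality. Together with the triangle inequality, it also shows that interactions do not increase $G$.

Consider now a front with states $u^\pm$ and speed $\sigma\ne0$ crossing the line. By the monotonicity of $f_\pm$ and the Rankine-Hugoniot condition,
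\be\label{e:momentum}
\begin{split}
 |f_+(u^+)-f_+(u^-)|-|f_-(u^+)-f_-(u^-)|&=\sign(u^+-u^-)\,[f(u^+)-f(u^-)]\\
 &=\sigma|u^+-u^-|.
\end{split}
\eq
If $\sigma>0$ the front moves from the first sum in \eqref{e:G} to the second, and if $\sigma<0$ from the second to the first. In both cases $G$ decreases by $|\sigma||u^+-u^-|=|f(u^+)-f(u^-)|$, which is the size of the jump of $f\circ u^{\mathcal G}(\cdot,\bar x)$ at that time. Since $G\ge0$, the sum of these jumps is at most $G(0^+)$.
\end{proof}

\subsection{Conclusion of the proof}
After a translation we may assume $x=0$.

\noindent{\sc Step 1:} we prove \eqref{e:main} when $u_0$ is a step function which is constant near $0$. Take grids $\mathcal G_n$ that contain the values of $u_0$ and have vanishing mesh. For each $n$, all but finitely many points near $0$ satisfy the assumptions of Lemma \ref{l:key}. We choose such points $x_n\to0$. For $n$ large, the lemma bounds $\TV f\circ u^{\mathcal G_n}(\cdot,x_n)$ by the right hand side of \eqref{e:main}. Since $f^{\mathcal G_n}\circ u^{\mathcal G_n}=f\circ u^{\mathcal G_n}\to w$ in $L^1_{\rm loc}$, Lemma \ref{l:lsc} gives the claim.

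\noindent{\sc Step 2:} we prove \eqref{e:main} in general. For $n\ge2$ and $-n^2\le j<n^2$, set $I_j:=[j/n,(j+1)/n[$. Since a function cannot be everywhere larger than its average, there is $y_j\in I_j$ such that
\be\label{e:sample}
 \int_{I_j}|u_0(y)-u_0(y_j)|\,dy\le n\int_{I_j}\int_{I_j}|u_0(y)-u_0(y')|\,dy\,dy'.
\eq
We set $u_{0n}:=u_0(0)$ on $I_{-1}\cup I_0$ and $u_{0n}:=u_0(y_j)$ on each of the other intervals $I_j$. We extend $u_{0n}$ to $\R$ by constants, without adding jumps. By \eqref{e:sample}, for $0<R<n$ we have
$$
 \|u_{0n}-u_0\|_{L^1(]-R,R[)}\le 2\sup_{|s|\le1/n}\|u_0(\cdot+s)-u_0\|_{L^1(]-R-1,R+1[)}+\frac4n\sup|u_0|.
$$
Hence $u_{0n}\to u_0$ boundedly in $L^1_{\rm loc}$, and the corresponding solutions converge to $u$. On each of the half-lines $]-\infty,0]$ and $[0,+\infty[$, the successive values of $u_{0n}$ are values of $u_0$ at an increasing sequence of points of that half-line. So replacing $u_0$ with $u_{0n}$ does not increase the right hand side of \eqref{e:main}. We conclude by {\sc Step 1} and Lemma \ref{l:lsc}.

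\noindent{\sc Step 3:} we deduce \eqref{e:lip} and \eqref{e:cont}. If $u_0\in BV(\R)$, we choose its right continuous representative. It takes values in $[\operatorname{ess\,inf}u_0,\operatorname{ess\,sup}u_0]$ and satisfies $\pV_{]-\infty,0]}u_0+\pV_{[0,+\infty[}u_0=\TV u_0$. Since $0\le f_\pm'\le|f'|$, we get \eqref{e:lip}.

Assume next that $u_0$ is continuous and take $y<y'$. The number $|f_\pm(u_0(y'))-f_\pm(u_0(y))|$ is at most the variation of $f$ between $u_0(y)$ and $u_0(y')$. By the intermediate value theorem, the latter is at most $\pV_{[y,y']}(f\circ u_0)$. Summing over partitions, we bound the right hand side of \eqref{e:main} by $\pV_\R(f\circ u_0)$. This equals $\TV(f\circ u_0)$ because $f\circ u_0$ is continuous. \qed

\section{Further results on scalar conservation laws}\label{s:further}
\subsection{Proof of Proposition \ref{p:sharp}}
Fix $a<b$ in $J$, and let $u_0=a$ on $]-\infty,0[$ and $u_0=b$ on $[0,+\infty[$. The solution is a monotone function of $x/t$, determined by the convex envelope of $f$ on $[a,b]$. As $x/t\to0^\pm$, its flux tends to $\min_{[a,b]}f$. So, as $t$ runs from $0$ to $+\infty$, the function $w(t,1)$ goes from $f(b)$ to $\min_{[a,b]}f$, and $w(t,-1)$ goes from $f(a)$ to $\min_{[a,b]}f$. The assumed estimates at $x=1$ and $x=-1$ give
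\begin{align*}
 g_+(b)-g_+(a)&\ge f(b)-\min_{[a,b]}f\ge[f(b)-f(a)]^+,\\
 g_-(b)-g_-(a)&\ge f(a)-\min_{[a,b]}f\ge[f(b)-f(a)]^-.
\end{align*}
We apply these inequalities to each interval of a partition of $[a,b]$, add them, and take the supremum over all partitions. This yields
$$
 g_\pm(b)-g_\pm(a)\ge\int_a^b[f'(s)]^\pm ds=f_\pm(b)-f_\pm(a).
$$
For the last assertion, take $g_\pm(v)=cv$. We obtain $|f'|\le c$ almost everywhere on $J$. \qed

\subsection{Initial-boundary value problems}
We now pose the conservation law on a bounded rectangle $]0,T[\times]\alpha,\beta[$, with
\be\label{e:data}
 u(0,\cdot)=u_0,\qquad u(\cdot,\alpha)=\bar u,\qquad u(\cdot,\beta)=\underline u.
\eq
The boundary conditions are understood in the sense of Bardos, Le Roux and N\'ed\'elec \cite{BLN}. The next result should be compared with \cite[Corollary 4.2]{DMS} and \cite[Theorem A.1]{ACCG}.

\begin{corol}\label{c:ibvp}
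Fix $f\in C^2(\R)$, $u_0\in BV(]\alpha,\beta[)$ and $\bar u,\underline u\in BV(]0,T[)$. Assume that the data take values in a compact interval $J$, and set
$$
 V:=\TV\bar u+|\bar u(0^+)-u_0(\alpha^+)|+\TV u_0+|u_0(\beta^-)-\underline u(0^+)|+\TV\underline u.
$$
Then the flux of the entropy admissible solution with data \eqref{e:data} satisfies
$$
 \TV_{]0,T[}w(\cdot,x)\le\|f'\|_{L^\infty(J)}\,V\quad\text{for every $x\in[\alpha,\beta]$}.
$$
\end{corol}
\begin{proof}
We use wave front-tracking on an interval, see \cite{CR}. The data are approximated uniformly by step functions $u_0^n,\bar u^n,\underline u^n$ with values in grids of vanishing mesh, so that the corresponding quantities $V^n$ satisfy $\limsup_nV^n\le V$. Inside the domain the construction is that of \S\ref{ss:wft}. At $x=\alpha$ one acts at $t=0$, at the jumps of $\bar u^n$, and whenever a front reaches the boundary. One then solves the Riemann problem between $\bar u^n(t^+)$ and the adjacent interior state, and keeps the fronts with positive speed. The rule at $x=\beta$ is symmetric. The resulting functions $u^n$ have finitely many fronts and converge to $u$ in $L^1$.

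Fix $\bar x\in\,]\alpha,\beta[$ as in Lemma \ref{l:key}, and add to \eqref{e:G} the terms
\begin{align*}
 &\TV_{]t,T[}(f_+\circ\bar u^n)+|f_+(\bar u^n(t^+))-f_+(u^n(t,\alpha^+))|\\
 &\qquad+\TV_{]t,T[}(f_-\circ\underline u^n)+|f_-(\underline u^n(t^+))-f_-(u^n(t,\beta^-))|.
\end{align*}
The terms involving $f_+$ now give the variation of $f_+$ along a finite list of states. The list consists of the values of $\bar u^n$ on $]t,T[$ in reverse order, followed by the values of $u^n(t,\cdot)$ on $]\alpha,\bar x[$. An event at $x=\alpha$ deletes some entries and then inserts, between two neighbors, intermediate values in monotone order. Neither operation increases the variation. The same argument applies at $x=\beta$. Interactions and crossings are handled as in Lemma \ref{l:key}. Hence $\TV f\circ u^n(\cdot,\bar x)$ is bounded by the initial value of the new functional, which is at most $(\|f'\|_{L^\infty(J)}+o(1))V^n$. We conclude by Lemma \ref{l:lsc}, choosing $\bar x=x_n\to x$.
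\end{proof}

\subsection{An example in two space dimensions: proof of Proposition \ref{p:2d}}
By \cite[\S4.3]{DMS}, there are $T>0$ and $U_0\in BV(\R)$ such that the entropy admissible solution of $\partial_tU+\partial_x[U^2]=0$ with datum $U_0$ satisfies $\TV_{]0,T[}U(\cdot,0^+)=+\infty$. By finite speed of propagation we may assume that $U_0$ has compact support. We set $W:=U^2$.

\noindent{\sc Step 1:} we choose a sequence of shifts. For $h>0$ let $m(h):=\int_0^T|W(t,h)-W(t,0)|\,dt$. By the equation, $m(h)/h$ is the total variation on $]0,T[$ of $h^{-1}\int_0^hU(\cdot,x)\,dx$. These averages converge to $U(\cdot,0^+)$ in $L^1$, so $m(h)/h\to+\infty$ as $h\to0^+$. For each $j\ge1$ we pick $h\le2^{-j}$ with $m(h)\ge2^jh$ and repeat it $\lceil2^{-j}/h\rceil$ times. This produces a sequence $\{h_k\}_{k\ge1}$ with
\be\label{e:shifts}
 \sum_kh_k<+\infty,\qquad\sum_km(h_k)=+\infty.
\eq

\noindent{\sc Step 2:} we define the solution. Let $H:=h_k$ on $]4^{-k},2\cdot4^{-k}[$, $k\ge1$, and $H:=0$ elsewhere. Set
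$$
 u(t,x,y):=\begin{cases}U(t,x+H(y-t))&\text{if $0<y-t<1$,}\\0&\text{otherwise.}\end{cases}
$$
In the variables $(t,x,\xi)$, $\xi:=y-t$, the entropy inequalities for \eqref{e:2d} follow by integrating in $\xi$ those for the Burgers equation. So $u$ is the entropy admissible solution with datum $u_0:=u(0,\cdot)$. This datum is bounded and compactly supported. It belongs to $BV(\R^2)$ by \eqref{e:shifts}, because
$$
 |\partial_xu_0|(\R^2)\le\TV U_0,\qquad|\partial_yu_0|(\R^2)\le\TV U_0\,\TV H+2\|U_0\|_{L^1}.
$$

\noindent{\sc Step 3:} we examine the trace. By Theorem \ref{t:main} the functions $W(\cdot,x)$ are uniformly bounded in $BV(]0,T[)$. Since they depend weakly$^\ast$ continuously on $x$, they do so also in $L^1(]0,T[)$. Hence the trace of $u^2$ on $\{x=0\}$ equals $W(t,H(y-t))$ for $0<y-t<1$. Near the segment $y=t+4^{-k}$, $0<t<T$, it equals $W(t,0)$ on one side and $W(t,h_k)$ on the other. It is therefore a $BV$ function there, and its time derivative has mass $m(h_k)$ on the segment. The segments are disjoint, so the total mass is infinite by \eqref{e:shifts}. \qed

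\section{Proof of Theorem \ref{t:sys}}\label{s:sys}
By \eqref{e:momentum}, the two weights of a scalar front differ by its ``momentum'', that is, speed times strength. For the viscous system \eqref{e:unit} we show that the momentum $\sigma_i|v_i|$ of each family satisfies a balance law whose source has mass at most $C\delta_0$. Up to errors, its flux is the nonnegative function $\sigma_i^2|v_i|$, and these functions control $\partial_t[f(U)]$. We only need the errors up to time $T$ to be of order $\sqrt T$ in $L^1$, since they then disappear as $\ee\to0^+$.

\subsection{Preliminary results}
For $\eta(p)=|p|$, the next lemma is a version of the estimate on the length functional in \cite[\S8]{BB}.

\begin{lemma}\label{l:convex}
Set $S:=\,]\hat t,+\infty[\times\R$. Let $\lambda:S\to\R$ be bounded and locally Lipschitz continuous, and let $\gamma:S\to\R^2$ be locally $C^{1,1}$. Assume that
$$
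 \partial_t\gamma+\partial_x[\lambda\gamma]-\partial_{xx}\gamma=\Phi,\qquad
 \sup_t\|\gamma(t,\cdot)\|_{L^1}\le M,\qquad\|\Phi\|_{L^1(S)}\le M.
$$
If $\eta:\R^2\to\R$ is convex and positively $1$-homogeneous, with Lipschitz constant $L$, then
$$
 \mu_\eta:=\partial_t[\eta(\gamma)]+\partial_x[\lambda\eta(\gamma)]-\partial_{xx}[\eta(\gamma)]
$$
is a measure with $|\mu_\eta|(S)\le4LM$. Moreover,
\be\label{e:length}
 \iint_{\{\gamma\ne0\}}\frac{|\gamma\wedge\partial_x\gamma|^2}{|\gamma|^3}\,dx\,dt\le3M.
\eq
\end{lemma}
\begin{proof}
Let $\eta_\kappa$ be the convolution of $\eta$ with a standard mollifier supported in the ball of radius $\kappa$. It is convex and $L$-Lipschitz. Euler's identity $\eta(p)=p\cdot\nabla\eta(p)$, valid almost everywhere, gives $|\eta_\kappa(p)-p\cdot\nabla\eta_\kappa(p)|\le L\kappa$. By the chain rule,
\be\label{e:chain}
 \mu_{\eta_\kappa}=\nabla\eta_\kappa(\gamma)\cdot\Phi+\big[\eta_\kappa(\gamma)-\gamma\cdot\nabla\eta_\kappa(\gamma)\big]\partial_x\lambda-D^2\eta_\kappa(\gamma)(\partial_x\gamma,\partial_x\gamma).
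\eq
Letting $\kappa\to0^+$, we find that $\nu:=L|\Phi|-\mu_\eta$ is a nonnegative distribution, hence a measure.

Take smooth, compactly supported functions $a:\,]\hat t,+\infty[\to[0,1]$ and $b:\R\to[0,1]$, with $\|a'\|_{L^1}\le2$ and $b=1$ near $0$. We test $\nu$ with $a(t)b(x/R)$ and let $R\to+\infty$. The terms containing derivatives of $b$ vanish in the limit, and we get
$$
 \int a\,d\nu\le LM+\iint|a'|\,|\eta(\gamma)|\,dx\,dt\le3LM.
$$
Thus $\nu(S)\le3LM$ and $|\mu_\eta|(S)\le4LM$.

If $\eta(p)=|p|$, then on $\{\gamma\ne0\}$ the nonnegative term $D^2\eta_\kappa(\gamma)(\partial_x\gamma,\partial_x\gamma)$ in \eqref{e:chain} converges pointwise to the integrand in \eqref{e:length}. By Fatou's lemma $\nu$ dominates this integrand, and \eqref{e:length} follows.
\end{proof}

We now work in the setting of Theorem \ref{t:bb}, for $t>\hat t$, and define
\be\label{e:defs}
\begin{aligned}
 \gamma_i&:=(v_i,z_i), & p_i&:=v_i\tilde r_i,\\
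 d_i&:=(\tilde\lambda_i-\sigma_i)v_i-\partial_xv_i, & e_i&:=z_i+(\sigma_i-\lambda_i^\ast)v_i,\\
 R_i&:=v_i\big[(A(U)-\tilde\lambda_i)\tilde r_i-\partial_x\tilde r_i\big],\qquad & \omega_i&:=|\gamma_i\wedge\partial_x\gamma_i|/|\gamma_i|,
\end{aligned}
\eq
with $\omega_i:=0$ where $\gamma_i=0$. If $g$ is smooth and positively $0$-homogeneous on $\R^2\setminus\{0\}$, then $\nabla g(p)$ is orthogonal to $p$ and of size $O(1/|p|)$. Hence
\be\label{e:angle}
 |\gamma_i|\,\big|\partial_x[g(\gamma_i)]\big|\le C(g)\,\omega_i\quad\text{on $\{\gamma_i\ne0\}$}.
\eq
Since $\theta$ has compact support, this applies to $g(\gamma_i)=\sigma_i$.

The function $\sigma_i$ may be discontinuous where $\gamma_i=0$, but this causes no difficulty. Indeed, $\tilde r_i(u,0,\sigma)=r_i(u)$ implies $|\partial_\sigma\tilde r_i|\le C|v_i|$. It follows that $\tilde r_i$, $\tilde\lambda_i$, $\sigma_ip_i$, $\sigma_i|v_i|$ and $g(\gamma_i)v_i$ are Lipschitz functions of $(U,\gamma_i)$, and so are locally Lipschitz in $(t,x)$. The derivatives of a Lipschitz function vanish almost everywhere on its zero set. The identities below therefore hold almost everywhere, if we read $g(\gamma_i)$, $\partial_x[g(\gamma_i)]$ and $\partial_x\sigma_i$ as $0$ on $\{\gamma_i=0\}$.

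By \eqref{e:norms}, \eqref{e:evol} and \eqref{e:sources}, Lemma \ref{l:convex} applies to $\gamma_i$ with $\lambda=\tilde\lambda_i$ and $M=C\delta_0$. We also note that
\be\label{e:close}
 |\tilde r_i-r_i(u^\ast)|+|\tilde\lambda_i-\lambda_i^\ast|\le C(|U-u^\ast|+|v_i|)\le C\delta_0.
\eq
Finally, \eqref{e:dec} and \eqref{e:defs} give the identities
\be\label{e:ident}
 A(U)p_i-\partial_xp_i=\sigma_ip_i+d_i\tilde r_i+R_i,\qquad
 \partial_tU=\sum_i(e_i\tilde r_i-\sigma_ip_i).
\eq

\begin{lemma}\label{l:errors}
There is $\delta\in\,]0,\bar\delta]$, depending only on $f$ and $K$, such that the following holds. If $\delta_0<\delta$ and $T>\max\{1,\hat t\}$, then the norms of $\omega_i$, $d_i$, $e_i$ and $R_i$ in $L^1(S_T)$, $S_T:=\,]\hat t,T[\times\R$, are at most $C\sqrt T$.
\end{lemma}
\begin{proof}
We write $\|\cdot\|$ for the norm of $L^1(S_T)$ and assume $\delta\le1$.

\noindent{\sc Step 1:} we estimate $\omega_i$. By the Cauchy-Schwarz inequality, \eqref{e:norms} and \eqref{e:length},
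\be\label{e:omega}
 \|\omega_i\|\le\|\gamma_i\|^{1/2}\left(\iint_{\{\gamma_i\ne0\}}\frac{\omega_i^2}{|\gamma_i|}\,dx\,dt\right)^{1/2}\le C\delta_0\sqrt T.
\eq

\noindent{\sc Step 2:} we estimate $R_i$ and $d_i+e_i$. We expand $\partial_x\tilde r_i$ by the chain rule and use \eqref{e:center} and \eqref{e:dec}. The terms containing $(D_u\tilde r_i)\tilde r_i$ cancel, and we are left with
$$
 R_i=v_i\Big[d_i\,\partial_v\tilde r_i-\sum_{j\ne i}v_j(D_u\tilde r_i)\tilde r_j-(\partial_x\sigma_i)\,\partial_\sigma\tilde r_i\Big].
$$
By \eqref{e:norms}, \eqref{e:sources}, \eqref{e:angle} and \eqref{e:omega},
\be\label{e:R}
 \|R_i\|\le C\delta_0^2\|d_i\|+C\sqrt T.
\eq
Next, we sum the first identity in \eqref{e:ident} over $i$. The left hand side becomes $A(U)\partial_xU-\partial_{xx}U=-\partial_tU$. Comparing with the second identity, we get $\sum_i(d_i+e_i)\tilde r_i=-\sum_iR_i$. For $\delta$ small, \eqref{e:close} shows that the matrix with columns $\tilde r_i$ has a uniformly bounded inverse. Hence
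\be\label{e:de}
 \|d_i+e_i\|\le C\sum_j\|R_j\|.
\eq

\noindent{\sc Step 3:} we estimate $e_i$. Fix a smooth, positively $0$-homogeneous $g:\R^2\setminus\{0\}\to[-1,1]$ such that $z\,g(v,z)\ge0$ and
$$
 g(v,z)=0\ \text{ if $|z|\le\delta_1|v|/2$},\qquad g(v,z)=\sign z\ \text{ if $|z|\ge\delta_1|v|$}.
$$
We have $e_i=0$ where $|z_i|\le\delta_1|v_i|$, and $|e_i|\le C|z_i|$ elsewhere. Thus $|e_i|\le Cz_i\,g(\gamma_i)$. We now multiply the identity
$$
 d_i+e_i=z_i+(\tilde\lambda_i-\lambda_i^\ast)v_i-\partial_xv_i
$$
by $g(\gamma_i)$. For $\delta$ small, \eqref{e:close} gives $|\tilde\lambda_i-\lambda_i^\ast|\le\delta_1/4$, so $|(\tilde\lambda_i-\lambda_i^\ast)v_i|\le|z_i|/2$ wherever $g(\gamma_i)\ne0$. Using \eqref{e:angle} we obtain
$$
 \tfrac12z_i\,g(\gamma_i)\le|d_i+e_i|+\partial_x[g(\gamma_i)v_i]+C\omega_i.
$$
At each time $g(\gamma_i)v_i$ is summable in $x$, so it tends to $0$ along suitable sequences $x\to\pm\infty$. Integrating in $x$ and then in $t$, we get
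\be\label{e:e}
 \|e_i\|\le C\big(\|d_i+e_i\|+\|\omega_i\|\big).
\eq

\noindent{\sc Step 4:} we conclude. Estimates \eqref{e:omega}--\eqref{e:e} give
$$
 \sum_i\|d_i\|\le\sum_i\big(\|d_i+e_i\|+\|e_i\|\big)\le C\delta_0^2\sum_i\|d_i\|+C\sqrt T.
$$
The left hand side is finite by \eqref{e:norms}. For $\delta$ small we can absorb the first term on the right, and so $\|d_i\|\le C\sqrt T$. The bounds on $R_i$ and $e_i$ then follow from \eqref{e:R}, \eqref{e:de} and \eqref{e:e}.
\end{proof}

\subsection{Conclusion of the proof}
Let $\delta$ be as in Lemma \ref{l:errors}, and small enough for the convergence result recalled in \S\ref{ss:systems}. We may assume $0<\delta_0:=\TV u_0<\delta$. We apply the previous analysis to $U(t,x)=u^\ee(\ee t,\ee x)$. Neither $\hat t$ nor the constants $C$ depend on $\ee$.

Fix $\tau>0$ and $\chi\in C^\infty_c(\R)$ with $\chi\ge0$ and $\int\chi=1$. We set
$$
 T:=\tau/\ee,\qquad\chi_\ee(x):=\ee\chi(\ee x),
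$$
and take $\ee$ so small that $T>\max\{1,\hat t\}$.

\noindent{\sc Step 1:} we show that
\be\label{e:kinetic}
 \iint_{S_T}\chi_\ee\,\sigma_i^2|v_i|\,dx\,dt\le C\delta_0+C\|\chi\|_{L^\infty}\sqrt{\ee\tau}.
\eq
We have $\sigma_i|v_i|=\lambda_i^\ast|v_i|-\zeta(\gamma_i)$, where $\zeta(v,z):=\theta(z/v)|v|$ is positively $1$-homogeneous and smooth outside the origin. In polar coordinates $\zeta=\rho\,h(\alpha)$ with $h$ smooth, and the eigenvalues of its Hessian are $0$ and $(h+h'')/\rho$. Hence $\zeta+C|\cdot|$ is convex for $C$ large. Thus $\sigma_i|v_i|$ is a difference of convex, positively $1$-homogeneous functions of $\gamma_i$. Lemma \ref{l:convex} yields
\be\label{e:balance}
 \partial_t[\sigma_i|v_i|]+\partial_xq_i=\mu_i,\qquad|\mu_i|(S)\le C\delta_0,
\eq
where
\be\label{e:q}
 q_i:=\tilde\lambda_i\sigma_i|v_i|-\partial_x[\sigma_i|v_i|]
 =\sigma_i^2|v_i|+\sigma_i\sign(v_i)\,d_i-|v_i|\,\partial_x\sigma_i.
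\eq
By \eqref{e:angle} and Lemma \ref{l:errors}, the last two terms in \eqref{e:q} have norm at most $C\sqrt T$ in $L^1(S_T)$.

Both $\sigma_i|v_i|$ and $q_i$ are summable on $S_T$. We can therefore test \eqref{e:balance} with $a(t)\int_{-\infty}^x\chi_\ee$, where $a\in C^\infty_c(]\hat t,T[)$, $0\le a\le1$ and $\|a'\|_{L^1}\le2$. This gives
$$
 \iint_{S_T}a\,\chi_\ee\,q_i\,dx\,dt\le|\mu_i|(S)+2\sup_t\|\sigma_iv_i(t,\cdot)\|_{L^1}\le C\delta_0.
$$
We let $a\to1$ and use \eqref{e:q}. Since $\|\chi_\ee\|_{L^\infty}\sqrt T=\|\chi\|_{L^\infty}\sqrt{\ee\tau}$, we obtain \eqref{e:kinetic}.

\noindent{\sc Step 2:} we compute the time derivative of the flux. We multiply the second identity in \eqref{e:ident} by $A(U)$ and substitute the first. The result is
\be\label{e:wt}
 \partial_t[f(U)]=-\sum_i\sigma_i^2p_i-\partial_x\Big[\sum_i\sigma_ip_i\Big]+E,
\eq
where
$$
 E:=\sum_i\big[e_iA(U)\tilde r_i+(\partial_x\sigma_i)\,p_i-\sigma_i(d_i\tilde r_i+R_i)\big].
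$$
Since $|p_i|=|v_i|$, \eqref{e:angle} and Lemma \ref{l:errors} give $\|E\|_{L^1(S_T)}\le C\sqrt T$.

\noindent{\sc Step 3:} we pass to the limit. Fix $\varphi\in C^\infty_c(]0,\tau[;\R^N)$ with $|\varphi|\le1$. For $\ee$ small, $t\mapsto\varphi(\ee t)$ is supported in $]\hat t,T[$. An integration by parts and a change of variables give
$$
 \iint\varphi'(t)\cdot f(u^\ee)\,\chi(x)\,dx\,dt=-\iint_{S_T}\varphi(\ee t)\cdot\partial_t[f(U)]\,\chi_\ee(x)\,dx\,dt.
$$
We insert \eqref{e:wt} in the right hand side. The first sum is controlled by \eqref{e:kinetic}, because $|\sigma_i^2p_i|=\sigma_i^2|v_i|$. After an integration by parts in $x$, the second contributes at most
$$
 C\|\chi_\ee'\|_{L^\infty}\delta_0T=C\|\chi'\|_{L^\infty}\delta_0\,\ee\tau.
$$
The term $E$ contributes at most $C\|\chi\|_{L^\infty}\sqrt{\ee\tau}$. Since $f(u^\ee)\to w$ in $L^1_{\rm loc}$, letting $\ee\to0^+$ we arrive at
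$$
 \int_\R\chi(x)\int_0^\tau\varphi'(t)\cdot w(t,x)\,dt\,dx\le C\delta_0,
$$
with $C$ independent of $\chi$, $\varphi$ and $\tau$. By \S\ref{ss:traces} the inner integral is a continuous function of $x$. Letting $\chi$ concentrate at a point, we see that it is at most $C\delta_0$ for every $x\in\R$. Taking the supremum over $\varphi$ and $\tau$ proves \eqref{e:sys}. \qed

\end{document}
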